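\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
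\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Large Quadratic Twists and Tate-Shafarevich Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Main Results}

\subsection{Introduction}

The explicit formulae of Cai-Shu-Tian \cite{CST} were made to be compared with the conjecture of Birch and Swinnerton-Dyer. In rank zero, that conjecture turns a central value into the order of a Tate-Shafarevich group, and one would like to know how large this order can be. Let $E$ be an elliptic curve over $\BQ$ of conductor $N_E$. Goldfeld-Szpiro \cite{GS} conjectured that
\begin{equation}\label{GS}
\#\Sha(E)\ll_\eps N_E^{1/2+\eps},
\end{equation}
and de Weger \cite{dW} conjectured that the exponent $1/2$ cannot be lowered. The bound \eqref{GS} is also expected to be equivalent to Szpiro's conjecture. Both de Weger's conjecture and this equivalence run into the same difficulty. Given $E$, one has to find a quadratic twist whose central value is not too small and whose conductor is not much larger than $N_E$.

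We find such a twist in Theorem \ref{T}. The twisting integer consists of bad primes of $E$, together with a factor whose size is essentially at most the \emph{radical} of $N_E$. The proof applies Waldspurger's formula to a space of test vectors of the smallest possible dimension, rather than to a single vector.

We first describe the two applications. If $L(1,E)\neq 0$, write
$$S(E)=\frac{L(1,E)\cdot \#E(\BQ)_\tor^2}{\Omega_E\prod_p c_p(E)}$$
for the analytic order of $\Sha(E)$. Here $\Omega_E$ is the integral over $E(\BR)$ of the absolute value of a N\'eron differential, and the $c_p(E)$ are the Tamagawa numbers. By Kolyvagin \cite{Kol}, both $E(\BQ)$ and $\Sha(E)$ are finite in this case. The recent preprint \cite{O} proves the full Birch and Swinnerton-Dyer formula for every elliptic curve over $\BQ$ whose $q^\infty$-Selmer group has corank at most one for some prime $q$. It therefore gives
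\begin{equation}\label{BSD}
S(E)=\#\Sha(E)\qquad\text{whenever } L(1,E)\neq 0.
\end{equation}
We state our theorems for $S(E)$. Their proofs do not use \cite{O}, which is needed only to read them as statements about $\Sha(E)$.

\begin{thm}\label{A}
Let $\eps>0$. There are infinitely many elliptic curves $E$ over $\BQ$, without complex multiplication and with distinct $j$-invariants, such that $L(1,E)\neq 0$ and
$$S(E)>N_E^{3/8-\eps}.$$
More precisely, for every sufficiently large $k$, some quadratic twist of $y^2=x(x-1)(x+2^k-1)$ has this property.
\end{thm}

Mai-Murty \cite{MM} obtained the exponent $1/4$ from the quadratic twists of one fixed curve. Under the Lindel\"of hypothesis such a family cannot give more. The idea of twisting Frey curves instead is due to de Weger \cite{dW}, who reached $1/2$ under unproved hypotheses, including a Riemann hypothesis for Rankin-Selberg series of weight $3/2$ forms.

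Let $c_4,c_6$ be the invariants of a minimal Weierstrass equation for $E$, and put $H(E)=\max(|c_4|^3,c_6^2)$. The minimal discriminant satisfies $|\Delta_E|\leq H(E)$.

\begin{thm}\label{B}
Let $\kappa\geq 1/2$. Assume that $S(E)\ll_\eps N_E^{\kappa+\eps}$ for every $\eps>0$ and all elliptic curves $E$ over $\BQ$ with $L(1,E)\neq 0$. Then every elliptic curve $E$ over $\BQ$ satisfies
$$H(E)\ll_{\kappa,\eps} N_E^{48\kappa-12+\eps},$$
and all coprime positive integers with $a+b=c$ satisfy $c\ll_{\kappa,\eps} \rad(abc)^{8\kappa-2+\eps}$.
\end{thm}

In view of \eqref{BSD}, the conjecture \eqref{GS} thus implies Szpiro's conjecture with exponent $12+\eps$ and the $abc$ conjecture with exponent $2+\eps$. The exponent obtained for $|\Delta_E|$ in \cite{GS}, without a Riemann hypothesis, is $18+\eps$.

\s{\bf Remark}. Both theorems are partial results. The expected exponents are $1/2$ in Theorem \ref{A} and $6$ in Theorem \ref{B} for $\kappa=1/2$. We prove neither de Weger's conjecture nor the equivalence of \eqref{GS} with Szpiro's conjecture.

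\s{\bf Notations}. For $\delta\in\BQ^\times$, let $\chi_\delta$ be the character of $\BQ(\sqrt{\delta})/\BQ$, and let $E^{(\delta)}$ be the twist of $E$ by $\chi_\delta$. The values $L(1,E^{(\delta)})$ are non-negative \cite{Guo}. Let $\BA$ be the ad\`ele ring of $\BQ$, and let $\psi=\otimes_v\psi_v$ be the character of $\BQ\backslash\BA$ with $\psi_\infty(x)=e^{2\pi ix}$. We use Lebesgue measure on $\BR$, and the Haar measure on $\BQ_p$ for which $\BZ_p$ has volume one. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\eps$, and on the hypothesis of Theorem \ref{B} in its proof, but never on $E$.

\subsection{The Large Twist Theorem}

\begin{defn}
An elliptic curve $E$ over $\BQ$ is called reduced if it has no fibre of Kodaira type $I_\nu^*$, $\nu\geq 0$, at any prime $p\geq 5$. For such a curve, $R$ denotes the product of the primes $p\geq 5$ dividing $N_E$.
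\end{defn}

Every elliptic curve has a reduced quadratic twist.

\begin{thm}[Large Twist Theorem]\label{T}
There is an absolute constant $C$ with the following property. Let $E$ be reduced. Then there are a sign $\pm$ and a divisor $m$ of $R$, divisible only by primes of additive reduction, such that
\begin{equation}\label{moment}
\sum_{n\geq 1}L(1,E^{(\pm mRn)})\exp\left(-\frac{n}{CR}\right)\gg R^{1-\eps}.
\end{equation}
In particular, there is a positive integer $n\ll R^{1+\eps}$ with $L(1,E^{(\pm mRn)})\gg R^{-\eps}$.
\end{thm}

The closest earlier result is that of Hoffstein-Kontorovich \cite{HK}, who find a non-vanishing twist of size $O(N_E^{1+\eps})$. Lower bounds for such sums by means of forms of weight $3/2$ already appear in \cite{GS}. For semistable curves our range of $n$ is the same as in \cite{HK}, and that range is what determines the exponent $12$ for them. Theorem \ref{T} has two further features.
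\begin{enumerate}
\item The factor $R$ in the twisting integer costs nothing in the range of $n$. At a multiplicative prime $p$, twisting by $p$ divides the period by $p^{1/2}$ but multiplies the conductor only by $p$. This gives the exponent $3/8$.
\item An additive prime contributes $p$, rather than $p^2$, to the range of $n$.
\end{enumerate}

\section{Reduction to Local Theory}

We follow the plan of \cite{CST}: we choose local test vectors, insert them into a period formula, and evaluate the resulting local integrals. The period formula used here is the metaplectic version of Waldspurger's formula. The toric version treated in \cite{CST} contains a second central value, over which we would have no control.

\subsection{The Metaplectic Representation}\label{rep}

Let $\Mp_2$ denote the metaplectic double cover of $\SL_2$. For odd $p$, the cover splits uniquely over $K_p=\SL_2(\BZ_p)$. We regard $K_p$, and its principal congruence subgroup $K_p(p)$, as subgroups of $\Mp_2(\BQ_p)$.

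Let $E$ be reduced, and let $\pi=\otimes_v\pi_v$ be the cuspidal representation of $\PGL_2(\BA)$ attached to $E$. Every $\pi_v$ is tempered. We recall the following from Waldspurger \cite{Wa}. Relative to $\psi_v$, each $\pi_v$ has a packet of tempered genuine representations of $\Mp_2(\BQ_v)$. The packet is $\{\sigma_v^+\}$ if $\pi_v$ is a principal series, and $\{\sigma_v^+,\sigma_v^-\}$ if $\pi_v$ is a discrete series. The product $\sigma=\otimes_v\sigma_v^{\epsilon_v}$ is a cuspidal automorphic representation precisely when $\prod_v\epsilon_v=\epsilon(1/2,\pi)$. We then say that $\sigma$ belongs to $\pi$. The conjugate of $\sigma$ by $\diag(m,1)$, for $m\in\BQ^\times$, belongs to $\pi\otimes\chi_m$.

At a prime $p|R$, one of three cases occurs.
\begin{enumerate}
\item[(a)] $E$ has multiplicative reduction, so $\pi_p$ is an unramified twist of the Steinberg representation. The packet contains the special subrepresentation of the genuine principal series induced from $\mu|\cdot|^{1/2}$, where $\mu$ is unramified and $\mu^2=1$. We take this to be $\sigma_p$.
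\item[(b)] $\pi_p$ is the principal series attached to a tame character $\mu$ whose restriction to $\BZ_p^\times$ has order $3$, $4$ or $6$. Then $\sigma_p$ is the genuine principal series induced from $\mu$.
\item[(c)] $\pi_p$ is supercuspidal of depth zero. We take $\sigma_p=\sigma_p^+$, the theta lift of $\pi_p$. It is supercuspidal \cite{Wa}, and it has depth zero because the theta correspondence preserves depth for odd $p$ \cite{Pan}.
\end{enumerate}
At the remaining finite places take $\sigma_p=\sigma_p^+$. The packet at infinity consists of the two discrete series with extreme weight $3/2$ and $-3/2$. Choose the one which makes $\sigma$ automorphic.

In case (c), $\sigma_p$ has a non-zero vector fixed either by $K_p(p)$ or by its conjugate under $\diag(p,1)$. Let $m$ be the product of those primes in case (c) for which $\sigma_p^{K_p(p)}=0$. Replace $\sigma$ by its conjugate under $\diag(m,1)$, and replace $E$ by $E^{(m)}$. The new curve is reduced and has the same $R$, and each $\sigma_p$ with $p|R$ remains of the same type. So it suffices to prove \eqref{moment} with $m=1$, under the assumption that
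\begin{equation}\label{depth}
\sigma_p^{K_p(p)}\neq 0\qquad\text{for all } p|R.
\end{equation}

As $E$ varies, only finitely many representations occur as $\pi_2$ or $\pi_3$. Indeed their conductors are bounded, and there are only finitely many discrete series of $\PGL_2(\BQ_p)$ of bounded conductor. For a principal series, the inducing character is determined up to finitely many choices by the Frobenius polynomial of $E$ over an extension of bounded degree where $E$ has good reduction. Hence only finitely many representations occur as $\sigma_2$ or $\sigma_3$.

\subsection{Whittaker Period Formula}

Write $n(x)$ for the canonical lift of $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ to the metaplectic group. Define the Petersson product on $\sigma$ by the invariant measure of total volume one on $\SL_2(\BQ)\backslash\SL_2(\BA)$. For $\phi\in\sigma$ and $\delta\in\BQ^\times$, put
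$$W_\delta(\phi)=\int_{\BQ\backslash\BA}\phi(n(x))\psi(-\delta x)\,dx.$$
Let $\phi=\otimes_v\phi_v$ be a product of unit vectors. Let $S$ be a finite set of places containing $2$ and $\infty$, outside which $\phi_v$ is spherical and $\delta$ is a unit. Waldspurger's formula, in the form due to Baruch-Mao \cite{BM}, Lapid-Mao \cite{LM} and Qiu \cite{Qiu}, states that if $W_\delta$ is not identically zero on $\sigma$, then
\begin{equation}\label{W}
|W_\delta(\phi)|^2=c_0\,\frac{\zeta^{(S)}(2)L^{(S)}(1/2,\pi\otimes\chi_\delta)}{L^{(S)}(1,\pi,\ad)}\prod_{v\in S}\int_{\BQ_v}\pair{\sigma_v(n(x))\phi_v,\phi_v}\psi_v(-\delta x)\,dx.
\end{equation}
Here $c_0>0$ is an absolute constant, and the superscript $(S)$ removes the Euler factors in $S$. At a finite place, the integral means the eventually constant value of the integral over $p^{-k}\BZ_p$ as $k\to\infty$. All the local integrals are non-negative.

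Let $V_p\subset\sigma_p$ be a finite-dimensional subspace, and let $e_p$ be the orthogonal projection onto it. Summing the local integral over an orthonormal basis of $V_p$ gives
\begin{equation}\label{alpha}
\alpha_p(\delta)=\int_{\BQ_p}t_p(x)\psi_p(-\delta x)\,dx,\qquad t_p(x)=\tr\big(e_p\sigma_p(n(x))e_p\big).
\end{equation}
The next proposition is proved in section 3.

\begin{prop}\label{local}
There is an absolute positive even integer $A$ with the following property. Assume \eqref{depth}. For every prime $p$ there is a non-zero finite-dimensional subspace $V_p\subset\sigma_p$, stable under the inverse image of $\SL_2(\BZ_p)$, such that:
\begin{enumerate}
\item If $p\nmid 6R$, then $V_p$ is the spherical line. We have $\alpha_p(\delta)=0$ unless $\delta\in\BZ_p$, and in that case $\alpha_p(\delta)\leq(\ord_p\delta+2)^2$.
\item If $p|6$, then $\alpha_p(\delta)=0$ unless $p^A\delta\in\BZ_p$, and in that case $\alpha_p(\delta)\ll(\ord_p(p^A\delta)+2)^2$.
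\item If $p|R$, then $\dim V_p\geq (p-1)/2$. We have $\alpha_p(\delta)=0$ unless $p\delta\in\BZ_p$, and in that case $\alpha_p(\delta)\leq 4$.
\end{enumerate}
\end{prop}

The essential point is (3): the dimension of $V_p$ is about $p$, while the total contribution of $V_p$ to any one Fourier coefficient is bounded.

\subsection{Periods and Twists}

\begin{lem}\label{period}
If $L(1,E)\neq 0$, then $S(E)\gg H(E)^{1/12-\eps}L(1,E)$.
\end{lem}

\begin{proof}
Write the N\'eron lattice as $\omega(\BZ+\BZ\tau)$, with $\tau$ in the standard fundamental domain. Then $c_4=(2\pi/\omega)^4E_4(\tau)$ and $c_6=(2\pi/\omega)^6E_6(\tau)$. On this domain $\max(|E_4|^3,|E_6|^2)\asymp 1$, so $|\omega|\asymp H(E)^{-1/12}$. Since $|j(E)|\leq H(E)$, we also have $|\tau|\ll\log 2H(E)$.

The lattice is stable under complex conjugation, so one of $2\,\mathrm{Re}(\omega)$ and $2\,\mathrm{Re}(\omega\tau)$ is a non-zero real period. Hence $\Omega_E\ll H(E)^{-1/12+\eps}$. Finally $c_p(E)\leq(\ord_p\Delta_E+1)^2$, and the divisor bound gives $\prod_pc_p(E)\ll H(E)^\eps$.
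\end{proof}

\begin{lem}\label{twist}
Let $E$ be reduced, and write $R=R_1R_2$, where $R_1$ is the product of the multiplicative primes dividing $R$. Let $d$ be a squarefree integer, let $e=\gcd(d,R_1)$, and let $t$ be the part of $|d|$ prime to $6R$. Then
$$N_{E^{(d)}}\asymp R_1R_2^2\,e\,t^2,\qquad H(E^{(d)})\gg H(E)\,(et/R_2)^6.$$
\end{lem}

\begin{proof}
The conductor exponents at $2$ and $3$ are bounded. The twist has additive reduction at the primes dividing $R_2et$, multiplicative reduction at those dividing $R_1/e$, and good reduction at all other $p\geq 5$. This gives the first assertion.

The minimal invariants of $E^{(d)}$ are $d^2c_4/u^4$ and $d^3c_6/u^6$ for some $u\in\BQ^\times$, so $H(E^{(d)})=d^6u^{-12}H(E)$. The choice $u=1/6$ always gives an integral equation. Applying this remark also to the twist leading back to $E$, we see that $\ord_2u$ and $\ord_3u$ are bounded, and that $0\leq\ord_pu\leq\ord_pd$ for $p\geq 5$.

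If $p|e$, then $\ord_p(d^2c_4)=2$. If $p|t$, then $\ord_p(d^6\Delta_E)=6$. In either case $\ord_pu=0$, and the second assertion follows.
\end{proof}

\subsection{Proof of Main Results}

We now prove Theorems \ref{T}, \ref{A} and \ref{B}, granting Proposition \ref{local} and Lemma \ref{arch}.

\s{\bf Proof of Theorem \ref{T}}. By section \ref{rep}, we may assume \eqref{depth} and take $m=1$. Let $\phi_\infty\in\sigma_\infty$ be a unit vector of extreme weight $\pm 3/2$, and put
$$V=\BC\phi_\infty\otimes\bigotimes_pV_p\subset\sigma.$$
By Proposition \ref{local}, $\dim V\gg R^{1-\eps}$. Choose an orthonormal basis $(\phi_i)$ of $V$ by taking products of local orthonormal bases, and define
$$F(g)=\sum_i|\phi_i(g)|^2.$$
This function does not depend on the basis. It descends to $\SL_2(\BQ)\backslash\SL_2(\BA)$ and is right invariant under $\SO_2(\BR)\times\SL_2(\widehat{\BZ})$. By strong approximation it is a function on $\SL_2(\BZ)\backslash\CH$, where $\CH$ is the upper half plane, and its mean value is $\dim V$. The standard fundamental domain lies in the region $y\geq\sqrt3/2$. Therefore
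\begin{equation}\label{mass}
\dim V\leq\frac{3}{\pi}\int_{\sqrt3/2}^\infty\int_0^1F(x+iy)\,dx\,\frac{dy}{y^2}.
\end{equation}

Let $a_y\in\Mp_2(\BR)$ be a lift of $\diag(y^{1/2},y^{-1/2})$. Parseval's identity on $\BQ\backslash\BA$ and cuspidality give
$$\int_0^1F(x+iy)\,dx=\sum_{\delta\in\BQ^\times}\sum_i|W_\delta(\sigma(a_y)\phi_i)|^2.$$
We apply \eqref{W} to each term. By Proposition \ref{local} and Lemma \ref{arch}, the only $\delta$ which contribute are
$$\delta=\pm\frac{n}{6^AR},\qquad n\geq 1,$$
with a fixed sign. Since $A$ is even, $\chi_\delta=\chi_{\pm Rn}$.

Let $S$ consist of $\infty$ and the primes dividing $6Rn$. Proposition \ref{local} and the divisor bound give $\prod_{p\in S}\alpha_p(\delta)\ll(Rn)^\eps$. As $\pi$ is tempered, restoring the finite Euler factors in $S$ changes \eqref{W} by a factor $O((Rn)^\eps)$. By Hoffstein-Lockhart \cite{HL}, the finite part of $L(1,\pi,\ad)$ is $\gg N_E^{-\eps}\gg R^{-2\eps}$. Together with Lemma \ref{arch}, these facts give
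$$\sum_i|W_\delta(\sigma(a_y)\phi_i)|^2\ll(Rn)^\eps L(1,E^{(\pm Rn)})\,|\delta|^{1/2}y^{3/2}e^{-4\pi|\delta|y}.$$
Moreover,
$$\int_{\sqrt3/2}^\infty|\delta|^{1/2}y^{-1/2}e^{-4\pi|\delta|y}\,dy=\int_{\sqrt3|\delta|/2}^\infty u^{-1/2}e^{-4\pi u}\,du\ll e^{-2|\delta|},$$
and $n^\eps e^{-|\delta|}\ll R^\eps$. Inserting these bounds into \eqref{mass} proves \eqref{moment} with $C=6^A$.

For the last assertion, the convexity bound gives $L(1,E^{(\pm Rn)})\ll Rn$. Hence, for a large enough constant $C_\eps$, the terms with $n>C_\eps R^{1+\eps}$ contribute less than half of the lower bound in \eqref{moment}. One of the remaining terms is then $\gg R^{-2\eps}$. \qed

\s{\bf Proof of Theorem \ref{A}}. For coprime positive integers with $a+b=c$, the Frey curve $y^2=x(x-a)(x+b)$ is semistable at the odd primes, and its odd bad primes are those dividing $abc$. This equation has $c_4=16(a^2+ab+b^2)$ and is minimal up to a scaling by $2$. So the curve is reduced, with $H\asymp c^6$ and $N\asymp\rad(abc)$.

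Let $E$ be the Frey curve with $a=1$ and $c=2^k$. Then $R=R_1<c$, and $m=1$ in Theorem \ref{T}. Take $n$ as in that theorem, let $d$ be the squarefree part of $\pm Rn$, and define $e$ and $t$ as in Lemma \ref{twist}. Every prime dividing $R/e$ or $t$ divides $n$. Hence $tR/e\leq n$, which gives
$$t\ll eR^\eps.$$
By Lemma \ref{twist} and the inequalities $e\leq R<c$,
$$N_{E^{(d)}}^3\ll R^3e^3t^6\ll R^{3+\eps}e^5t^4\ll(cet)^{4+\eps}.$$
On the other hand, Lemmas \ref{period} and \ref{twist} give
$$S(E^{(d)})\gg(cet)^{1/2-\eps}\gg N_{E^{(d)}}^{3/8-\eps}.$$

For $k\geq 5$ we have $\ord_2j(E)=8-2k<0$. So these curves have distinct $j$-invariants and no complex multiplication. By Shafarevich's finiteness theorem their conductors tend to infinity with $k$, so the implied constant can be absorbed into $\eps$. \qed

\s{\bf Proof of Theorem \ref{B}}. Suppose first that $E$ is reduced. Take $m$ and $n$ as in Theorem \ref{T}, and let $d$ be the squarefree part of $\pm mRn$. In the notation of Lemma \ref{twist}, $t$ divides $n$. Thus $t\ll(R_1R_2)^{1+\eps}$, and also $e\leq R_1$. The hypothesis and Lemma \ref{period} give
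$$H(E^{(d)})^{1/12}\ll N_{E^{(d)}}^{\kappa+\eps}.$$
By Lemma \ref{twist},
$$H(E)^{1/12}\ll R^\eps R_1^\kappa R_2^{2\kappa+1/2}e^{\kappa-1/2}t^{2\kappa-1/2}\ll R^\eps R_1^{4\kappa-1}R_2^{4\kappa}.$$
Since $\kappa\geq 1/2$, we have $4\kappa\leq 2(4\kappa-1)$. As $N_E\asymp R_1R_2^2$, it follows that $H(E)\ll N_E^{48\kappa-12+\eps}$.

For a general curve $E$, let $r$ be the product of the primes $p\geq 5$ at which $E$ has type $I_\nu^*$, and put $E_0=E^{(r)}$. Then $E_0$ is reduced, $H(E)\asymp r^6H(E_0)$, and $N_E\gg rN_{E_0}$. Since $48\kappa-12\geq 6$, the bound for $E_0$ implies the bound for $E$.

The assertion about $a+b=c$ follows by applying this bound to the Frey curve. \qed

\section{Local Theory}

\s{\bf Notations}. Fix a prime $p$. We drop the subscript $p$ from $\sigma$, $V$, $e$, $t$, $\alpha$, $\psi$ and $K$. Let $\bar n(x)$ be the canonical lift of $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. For $x\in\BQ_p^\times$, put
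$$w(x)=n(x)\bar n(-x^{-1})n(x),\qquad h(x)=w(x)w(-1).$$
Then $h(x)$ lifts $\diag(x,x^{-1})$, and $w(x)^{-1}=w(-x)$. Writing $(\ ,\ )$ for the Hilbert symbol, the Steinberg relations in $\Mp_2(\BQ_p)$ give
\begin{gather}
n(x)=\bar n(x^{-1})w(x)\bar n(x^{-1}),\qquad w(x)^{-1}n(b)w(x)=\bar n(-bx^{-2}),\label{r1}\\
w(ux)=(u,x)h(u)w(x),\qquad w(x)h(u)=h(u^{-1})w(x).\label{r2}
\end{gather}
For odd $p$, the subgroup $K$ is generated by $U=n(\BZ_p)$ and $\bar n(\BZ_p)$. In particular it contains $w(u)$ and $h(u)$ for $u\in\BZ_p^\times$.

\subsection{Test Vector Spaces}

If $p\nmid 6R$, let $V$ be the spherical line. If $p|6$, then for each of the finitely many possible $\sigma$ we fix a non-zero finite-dimensional subspace $V$ stable under the inverse image of $\SL_2(\BZ_p)$.

If $p|R$, let $V$ be an irreducible $K$-subspace of $\sigma^{K(p)}$, which exists by \eqref{depth}. It is a representation of $\SL_2(\BF_p)$.

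\begin{lem}\label{types}
Let $p|R$. In the three cases of section \ref{rep}, the following holds.
\begin{enumerate}
\item[(a)] $V$ is the Steinberg representation, of dimension $p$. The space $V^U$ is spanned by an Iwahori-fixed unit vector $\phi$, and
$$\pair{\sigma(w(-1))\phi,\phi}=-p^{-1},\qquad|\pair{\sigma(h(x))\phi,\phi}|=|x|^{-3/2}\quad\text{for } |x|\geq 1.$$
\item[(b)] $V$ has dimension $p+1$. The space $V^U$ is the sum of two lines, on which $h(u)$, $u\in\BZ_p^\times$, acts by the distinct characters $\mu(u)$ and $\mu(u)^{-1}$.
\item[(c)] $V$ has dimension $p-1$ or $(p-1)/2$, and $V^U=0$.
\end{enumerate}
Each character of $U$ occurs in $V$ at most once in cases (a) and (c), and at most twice in case (b).
\end{lem}

\begin{proof}
By the Iwasawa decomposition, the $K(p)$-fixed vectors in the genuine principal series induced from a tame character form the corresponding principal series of $\SL_2(\BF_p)$. In case (b) this is irreducible, because $\mu^2$ is ramified.

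In case (a) it is the sum of the trivial and the Steinberg representation. The spherical constituent of the induced representation is the even Weil representation, which is its non-tempered quotient. So $V$ is the Steinberg representation. Realize it on the functions of sum zero on $\mathbb{P}^1(\BF_p)$. Then $\phi$ is proportional to $1_{\{\infty\}}-(p+1)^{-1}$, which gives the first matrix coefficient.

The Jacquet module of the special representation is a line, on which $h(x)$ acts with absolute value $|x|^{3/2}$. The Iwahori-fixed line maps isomorphically onto it. For $|x|\leq 1$, this isomorphism carries the operator $\sigma(h(x))$, followed by averaging over the Iwahori subgroup, to the action of $h(x)$. This and unitarity give the second matrix coefficient.

In case (c), the space $V^U$ is fixed by the pro-$p$ Iwahori subgroup. It therefore injects into the Jacquet module of $\sigma$, which is zero. Thus $V$ is a cuspidal representation of $\SL_2(\BF_p)$.

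The dimensions and multiplicities are read off from the character table of $\SL_2(\BF_p)$.
\end{proof}

\subsection{Local Computations}

\begin{lem}\label{trace}
Let $p|R$ and $|x|=p^k$ with $k\geq 1$. In cases (b) and (c) we have $t(x)=0$. In case (a),
$$|t(x)|=p^{1-3k/2},\qquad t(ux)=\left(\frac{u}{p}\right)^kt(x)\quad\text{for } u\in\BZ_p^\times.$$
\end{lem}

\begin{proof}
Put $T(x)=e\,\sigma(w(x))\,e$, viewed as an operator on $V$. Since $\bar n(x^{-1})\in K(p)$, the first relation in \eqref{r1} gives $t(x)=\tr\,T(x)$.

For $b\in\BZ_p$ we have $\bar n(-bx^{-2})\in K(p)$. By the second relation in \eqref{r1}, every vector in $\sigma(w(x))V$ is therefore fixed by $U$. As $e$ commutes with $K$, the image of $T(x)$ lies in $V^U$. The same is true of its adjoint $T(-x)$. So $T(x)$ vanishes on the orthogonal complement of $V^U$.

In case (c) this gives $T(x)=0$. In case (b), the second relation in \eqref{r2} shows that $T(x)$ maps each of the two lines of $V^U$ into the other. Its trace is therefore zero.

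In case (a) we have $t(x)=\pair{\sigma(w(x))\phi,\phi}$. Lemma \ref{types} gives
$$\pair{\sigma(h(x))\phi,\phi}=\pair{T(x)\sigma(w(-1))\phi,\phi}=-p^{-1}t(x),$$
and hence the value of $|t(x)|$. The last assertion follows from the first relation in \eqref{r2}, because $\sigma$ is genuine and $h(u)$ fixes $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Choose the even integer $A$ so large that, for $p=2,3$, each of the finitely many spaces $V$ is fixed by $n(p^A\BZ_p)$ and by $h(1+p^A\BZ_p)$.

If $V$ is fixed by $n(p^r\BZ_p)$, then $t$ is invariant under translation by $p^r\BZ_p$, and so $\alpha(\delta)=0$ unless $p^r\delta\in\BZ_p$. Taking $r=0$, $A$ and $1$ proves the three vanishing assertions.

Suppose $p\nmid R$. Since $\sigma$ is tempered, its matrix coefficients are bounded in terms of the Harish-Chandra function \cite{CHH}. For $|x|=p^k\geq 1$ this gives
$$|t(x)|\leq C_V(2k+1)p^{-k}.$$
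Here $C_V=1$ in the spherical case, and $C_V$ is bounded absolutely for $p|6$.

If $h(u)$ fixes $V$ pointwise, then conjugation by $h(u)$ gives $t(u^2x)=t(x)$. For $p\nmid 6R$, it follows that $t$ is invariant under multiplication by $1+p\BZ_p$. The shell $|x|=p^k$ then contributes zero to \eqref{alpha} once $k\geq\ord_p\delta+2$, and
$$\alpha(\delta)\leq\sum_{k=0}^{\ord_p\delta+1}(2k+1)=(\ord_p\delta+2)^2.$$
For $p|6$, the function $t$ is invariant under multiplication by $1+p^{A+1}\BZ_p$. The shells with $k\geq\ord_p(p^A\delta)+2$ contribute zero, and the same estimate applies. This proves (1) and (2).

Now let $p|R$ and $p\delta\in\BZ_p$. The bound for $\dim V$ is in Lemma \ref{types}. The integral of $t(x)\psi(-\delta x)$ over $\BZ_p$ is the multiplicity in $V$ of the character $n(x)\mapsto\psi(\delta x)$ of $U$. In cases (b) and (c), Lemmas \ref{types} and \ref{trace} therefore give $\alpha(\delta)\leq 2$.

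In case (a), the integral over $\BZ_p$ is at most $1$. By Lemma \ref{trace}, the shell $|x|=p$ contributes
$$t(p^{-1})\cdot p\int_{\BZ_p^\times}\left(\frac{u}{p}\right)\psi(-\delta u/p)\,du.$$
The second factor is a quadratic Gauss sum if $\delta$ is a unit, and is zero otherwise. So this contribution has absolute value at most $p^{-1/2}\cdot p^{1/2}=1$. Since $p\geq 5$, the remaining shells contribute at most
$$\sum_{k\geq 2}p^k\cdot p^{1-3k/2}=(1-p^{-1/2})^{-1}<2.$$
Hence $\alpha(\delta)\leq 4$, which proves (3).
\end{proof}

It remains to treat the real place.

\begin{lem}\label{arch}
Let $\phi_\infty$ be a unit vector of extreme weight in $\sigma_\infty$, and put $\phi_y=\sigma_\infty(a_y)\phi_\infty$. There is a sign $\pm$, depending only on $\sigma_\infty$, such that
$$\int_\BR\pair{\sigma_\infty(n(x))\phi_y,\phi_y}e^{-2\pi i\delta x}\,dx=
\begin{cases}
\Gamma(3/2)^{-1}(4\pi y)^{3/2}|\delta|^{1/2}e^{-4\pi|\delta|y},&\text{if } \pm\delta>0;\\
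0,&\text{otherwise.}
\end{cases}$$
\end{lem}

\begin{proof}
For the holomorphic discrete series of lowest weight $3/2$, the matrix coefficient is
$$\left(1-\frac{ix}{2y}\right)^{-3/2}=\frac{(4\pi y)^{3/2}}{\Gamma(3/2)}\int_0^\infty u^{1/2}e^{-4\pi uy}e^{2\pi iux}\,du.$$
The lemma follows by Fourier inversion. The antiholomorphic case is the complex conjugate of this one.
\end{proof}

\end{document}
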